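\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{On group gradings on PI-algebras over arbitrary fields}
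\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a PI-algebra over any field $F$, graded by any group $G$. We show
that every recurrent family of nonvanishing products $W_{g_1}\cdots W_{g_r}$
is realized in a matrix algebra $M_k(FH)$, $H\leq G$, which satisfies all
multilinear identities of $W^{\op}\otimes W$. In particular, $G$ grades some
PI-algebra nondegenerately if and only if $FG$ is PI. For a nondegenerate
grading in characteristic $p$, the group $G$ has a $p$-abelian subgroup of
index at most $\exp(W)^K$, where $K$ is an absolute constant. We also disprove
a conjecture of Aljadeff and David on twisted group algebras.
\end{abstract}

\maketitle

\section{Introduction}

The groups whose group algebras satisfy a polynomial identity have been known
for more than fifty years. Let $F$ be a field of characteristic $p\geq 0$. Call
a group \emph{$p$-abelian} if its commutator subgroup is a finite $p$-group
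(for $p=0$, if it is abelian). By theorems of Isaacs and Passman \cite{IP} and
Passman \cite{Pa}, the algebra $FG$ is PI if and only if $G$ has a $p$-abelian
subgroup of finite index.

Aljadeff and David \cite{AD} discovered that in characteristic zero this is
really a fact about gradings. If $W=\bigoplus_{g\in G}W_g$ is a PI-algebra in
which no product of homogeneous components vanishes, then $G$ has an abelian
subgroup of index at most $\exp(W)^K$, and $\exp(FG)\leq\exp(W)^2$. Their proof
reduces to finite groups and then to finite dimensional algebras, using the
graded form \cite{AB} of Kemer's representability theorem. That theorem is not
available in positive characteristic. Classical structure theory does not
replace it, because $W$ may be nil and have no prime ideals.

In this paper we prove a structure theorem which holds over every field and
which allows products of components to vanish. Algebras are associative and
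need not have an identity element. We write $c_n(W)$ for the $n$th codimension
of $W$ and put $\exp(W)=\liminf c_n(W)^{1/n}$. In characteristic zero this is
the usual exponent.

\begin{definition}
A \emph{word} is a tuple $\bg=(g_1,\ldots,g_r)$ of elements of $G$, $r\geq1$.
It \emph{survives} in a $G$-graded algebra $W$ if
$W_{\bg}=W_{g_1}\cdots W_{g_r}\neq0$. The grading is \emph{nondegenerate} if
all words survive. A nonempty set of words $\cL$ is \emph{recurrent} if for any
$\bg,\bh\in\cL$ there is a tuple $\mathbf{c}$, possibly empty, such that the
concatenation $\bg\mathbf{c}\bh$ is in $\cL$.
\end{definition}

The set of all words is recurrent. So is the set of words $\bg$ with
$W_{\bg}\not\subseteq P$, where $W$ is any graded algebra and $P$ is a prime or
graded-prime ideal.

The basic examples of gradings are the following. Let $H\leq G$ and let
$D=Hu_1\cup\cdots\cup Hu_k$ be a union of $k$ distinct cosets. The
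corresponding \emph{elementary grading} on $M_k(FH)$ is given by
$\deg(he_{ij})=u_i^{-1}hu_j$. A word $(g_1,\ldots,g_r)$ survives in it if and
only if
\begin{equation}\label{eq:survive}
\text{there is $i$ such that } u_ig_1\cdots g_t\in D
\text{ for all } 1\leq t\leq r.
\end{equation}
These examples account for all recurrent sets that survive in PI-algebras.

\begin{theorem}[Main theorem]\label{thm:main}
Let $F$ be any field, $G$ any group and $W$ a $G$-graded $F$-algebra with a
polynomial identity of degree $d$. Let $\cL$ be a recurrent set of words which
survive in $W$. Then there are a subgroup $H\leq G$, an integer $k\leq d/2$ and
an elementary grading on $M_k(FH)$ such that
\begin{enumerate}
\item every word of $\cL$ survives in $M_k(FH)$;
\item $M_k(FH)$ satisfies every ordinary multilinear identity of
$W^{\op}\otimes W$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nondeg}
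If the grading on $W$ is nondegenerate, then $FG$ satisfies every multilinear
identity of $W^{\op}\otimes W$. Hence
$$c_n(FG)\leq c_n(W)^2\quad\text{for all } n,$$
and $FG$ satisfies an identity of degree $3(d-1)^4$. In particular, a group
grades some PI-algebra over $F$ nondegenerately if and only if it has a
$p$-abelian subgroup of finite index.
\end{corollary}

The polynomial bound of \cite{AD} also holds in this generality.

\begin{theorem}\label{thm:index}
There is a constant $K$, independent of the field, with the following property.
Every recurrent set of words which survive in a $G$-graded PI-algebra $W$
survives in an elementary grading on $M_l(FU)$, where $U\leq G$ is $p$-abelian
and $l\leq\exp(W)^K$. If the grading on $W$ is nondegenerate, then $G$ has a
$p$-abelian subgroup $U$ with $[G:U]\leq\exp(W)^K$.
\end{theorem}

The algebras $M_l(FU)$ are themselves PI. Thus \eqref{eq:survive} gives a
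purely group theoretic description of the recurrent sets which survive in some
PI-algebra over $F$.

Let us relate these results to two further points raised in \cite{AD}. The
first concerns gradings in which only the words of some bounded length are
known to survive. It is shown in \cite[Section 5]{AD} that the exponent then
gives no control over $G$. The degree of an identity does.

\begin{corollary}\label{cor:bounded}
For every $d$ there is an integer $r(d)$, independent of $F$ and $G$, with the
following property. If all words of length $r(d)$ survive in a $G$-graded
$F$-algebra with an identity of degree $d$, then $FG$ satisfies an identity of
degree $3(d-1)^4$.
\end{corollary}

The second point is whether the passage from $W$ to $W^{\op}\otimes W$ can be
avoided by twisting $FG$. Suppose $F$ is algebraically closed of characteristic
zero. Aljadeff and David conjectured that if $G$ nondegenerately grades an
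algebra with an identity of degree $d$, then some twisted group algebra
$F^\beta G$ has PI degree at most $d$ \cite[Conjecture 1.9]{AD}. Here the PI
degree is the least degree of an identity.

\begin{theorem}\label{thm:counter}
Let $F$ be algebraically closed of characteristic zero. For every $n\geq1$
there are a finite group $G$ and a nondegenerately $G$-graded algebra of PI
degree $4\cdot3^n$, such that every twisted group algebra $F^\beta G$ has PI
degree at least $2\cdot4^n$.
\end{theorem}

Taking $n\geq3$ disproves the conjecture. It fails already for finite groups,
contrary to Theorem 1.10 in the arXiv version of \cite{AD}, which is stated
there without proof.

Our main tool is a Posner--Rowen theorem for algebras which may be nil. Let a
group $\Gamma$ act on an algebra $R\neq0$ by automorphisms. Recall that $R$ is
\emph{$\Gamma$-prime} if the product of any two nonzero $\Gamma$-stable ideals
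is nonzero.

\begin{theorem}\label{thm:center}
In a $\Gamma$-prime PI-algebra, every left ideal with zero right annihilator
contains a nonzero central element.
\end{theorem}

For prime algebras this follows from the classical theory \cite{Ro}. A graded
Posner theorem, for residually finite groups in characteristic zero, is due to
Karasik \cite{Ka}. The closest results for nil algebras concern verbally prime
varieties. These have central polynomials (Kemer, Belov) and are stable
(Okhitin in characteristic zero, Belov in general); see \cite{Be}. Our Lemma
\ref{lem:null} is a form of stability, with a short direct proof. The idea of
producing central elements by permuting the coefficients of an identity is
Razmyslov's \cite{Ra}, and the count in Lemma \ref{lem:exchange} is a standard
use of Regev's theorem. The factor $W^{\op}$ takes over the role played by a
dual representation in \cite[Lemma 3.6]{AD}.

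Section \ref{sec:back} contains background and the reduction to $\Gamma$-prime
algebras. We prove Theorem \ref{thm:center} in Section \ref{sec:center}, and
the main theorem and its corollaries in Section \ref{sec:model}. Theorem
\ref{thm:index} is proved in Section \ref{sec:index}, the only place where the
classification of finite simple groups is used. Section \ref{sec:examples}
contains examples, including the proof of Theorem \ref{thm:counter}.

We end the introduction with the limits of our results. We do not optimize $K$,
and we do not describe the nonrecurrent sets of surviving words. Example
\ref{ex:nonrec} shows that the main theorem fails for such sets.

\section{Background and a preliminary reduction}\label{sec:back}

\subsection{Polynomial identities}

Let $P_n$ be the space of multilinear polynomials in $n$ given variables, so
that $c_n(A)=\dim P_n/(P_n\cap\Id(A))$. An algebra with an identity of degree
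$d$ has a nonzero multilinear identity of every degree $\geq d$. The next two
theorems hold over every field.

\begin{theorem}[Regev, Latyshev; see \cite{Re} and {\cite[Section 4.2]{GZ}}]
\label{thm:regev}
If $A$ has an identity of degree $d$, then $c_n(A)\leq(d-1)^{2n}$. Moreover
$c_n(A\otimes B)\leq c_n(A)c_n(B)$, so a tensor product of two PI-algebras is
PI.
\end{theorem}

\begin{theorem}[Okni\'nski {\cite[Chapter 20]{Ok}}]\label{thm:okninski}
Let $S$ be a subsemigroup of a group and let $H$ be the subgroup it generates.
If the semigroup algebra $FS$ is PI, then $H=SS^{-1}$ and $FH$ is PI.
\end{theorem}

If $FH$ is PI, then $H$ has a $p$-abelian subgroup of finite index. Its
finitely generated subgroups are therefore polycyclic-by-finite, and so they
are residually finite.

\begin{observation}\label{obs:stair}
Suppose $t_1\cdots t_m\neq0$ in $A$, while the product of the $t_i$ in any
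other order is zero. Then $A$ has no multilinear identity of degree $m$, and
hence no identity of degree $\leq m$.
\end{observation}

\subsection{$\Gamma$-prime algebras}

Let $R$ be $\Gamma$-prime. \emph{Stable} means $\Gamma$-stable, and a product
of subspaces means the span of the products. If $A,B$ are nonzero stable
subspaces, then $ARB\neq0$, as one sees by passing to the ideals they generate.
Annihilators of stable subspaces are stable. Hence for $b\in R$ and a stable
subspace $A\neq0$,
\begin{equation}\label{eq:prime}
ARb=0\ \text{ or }\ bRA=0\quad\Longrightarrow\quad b=0.
\end{equation}
We write $\ann(A)=\{b\in R: Ab=0\}$.

\begin{lemma}\label{lem:acc}
A $\Gamma$-prime PI-algebra satisfies the ascending chain condition on right
annihilators of stable subspaces.
\end{lemma}

\begin{proof}
Let $R$ have an identity of degree $d$. Suppose
$\ann(A_0)\subsetneq\cdots\subsetneq\ann(A_d)$, where the $A_i$ are nonzero and
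stable. Put $D_i=\ann(A_i)RA_i$ for $1\leq i\leq d$. Then $D_iD_j=0$ for
$j\leq i$. On the other hand, the stable subspaces $\ann(A_1)$ and
$A_i\ann(A_{i+1})$ are nonzero, so $D_1\cdots D_d\neq0$. This contradicts
Observation \ref{obs:stair}.
\end{proof}

\subsection{The reduction}\label{sub:reduction}

Let $W$ and $\cL$ be as in the main theorem. Let
$\cW=F\langle X_G\rangle/\Id_G(W)$ be the relatively free $G$-graded algebra of
$W$, without identity element and with countably many variables of each degree.
The graded homomorphisms $\cW\to W$ separate the elements of $\cW$. Their
tensor products therefore separate the elements of $\cW^{\op}\otimes\cW$.
Consequently $\cW$ satisfies the identities of $W$, and $\cW^{\op}\otimes\cW$
satisfies those of $W^{\op}\otimes W$. The group $\Gamma$ of degree preserving
permutations of the variables acts on $\cW$.

\begin{proposition}\label{prop:reduction}
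There is a stable ideal $Q$ of $\cW$ such that $R=\cW/Q$ is $\Gamma$-prime and
the images $R_g$ of the components $\cW_g$ satisfy
$R_{g_1}\cdots R_{g_r}\neq0$ for all $(g_1,\ldots,g_r)\in\cL$.
\end{proposition}

\begin{proof}
Let $\mathcal M\subseteq\cW$ consist of the multilinear monomials whose word of
degrees belongs to $\cL$. By hypothesis $0\notin\mathcal M$. Choose a stable
ideal $Q$ maximal among those disjoint from $\mathcal M$. Two stable ideals
$I,J\supsetneq Q$ contain monomials $m,m'\in\mathcal M$, and by stability we
may assume that these have no variable in common. By recurrence,
$mm''m'\in\mathcal M$ for a possibly empty monomial $m''$ in new variables.
Hence $IJ\not\subseteq Q$.
\end{proof}

The ideal $Q$ need not be graded. The subspaces $R_g$ are stable, they span
$R$, and $R_gR_h\subseteq R_{gh}$, but their sum need not be direct.

\section{Proof of main theorem -- Central elements}\label{sec:center}

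In this section $R$ is any $\Gamma$-prime PI-algebra. We begin with a
substitute for Cramer's rule.

\begin{lemma}\label{lem:exchange}
There are $n\geq1$, a multilinear nonidentity
$c=c(x_1,\ldots,x_n,y_0,\ldots,y_n)$ of $R$ and polynomials
$\psi_1(z),\ldots,\psi_n(z)$ such that $R$ satisfies the identity
\begin{equation}\label{eq:exchange}
z\,v\,c=\sum_{j=1}^n x_j\,v\,\psi_j(z).
\end{equation}
Each $\psi_j(z)$ is a linear combination of monomials $azb$, where $a,b$ are
nonempty monomials in the $x_i$ and $y_i$.
\end{lemma}

\begin{proof}
For $\omega=\sum\omega_\sigma\sigma\in F\Sym(n)$ put
$$m_\omega=\sum_\sigma\omega_\sigma\,
y_0x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n.$$
Let $I_n$ be the right ideal of all $\omega$ such that
$m_{\omega\tau}\in\Id(R)$ for every $\tau\in\Sym(n)$. The group $\Sym(n)$ acts
on $P_{2n+1}/(P_{2n+1}\cap\Id(R))$ by renaming the $x_i$, and $I_n$ contains
the annihilator of this module. By Theorem \ref{thm:regev} we have
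$n!>c_{2n+1}(R)^2$ for large $n$, and then $I_n\neq0$. Also $I_1=0$, since
$R^3\neq0$. So there is $n\geq1$ with $I_n=0$ and $I_{n+1}\neq0$.

Choose $\omega\in I_{n+1}$ in which the identity permutation has a nonzero
coefficient. Let $\omega'\neq0$ be the part of $\omega$ supported on $\Sym(n)$.
As $I_n=0$, there is $\tau\in\Sym(n)$ with $m_{\omega'\tau}\notin\Id(R)$.
Replacing $\omega$ by $\omega\tau$, we may assume that $c=m_{\omega'}$ is a
nonidentity.

Now define $\tau\in\Sym(n+1)$ by $\tau(1)=n+1$ and $\tau(i+1)=i$. A
substitution in $m_{\omega\tau}$ shows that
$$y\sum_{\sigma\in\Sym(n+1)}\omega_\sigma\,x_{\sigma(n+1)}\,v\,
y_0x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n$$
is an identity. By \eqref{eq:prime} we may drop the factor $y$. Put $z=x_{n+1}$
and group the terms according to $\sigma(n+1)$. This gives
\eqref{eq:exchange}.
\end{proof}

Call a tensor $\sum_i a_{i1}\otimes\cdots\otimes a_{im}\in R^{\otimes m}$
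\emph{null} if
$$\sum_i a_{i1}v_1a_{i2}\cdots v_{m-1}a_{im}=0
\quad\text{for all } v_1,\ldots,v_{m-1}\in R.$$

\begin{lemma}\label{lem:null}
A null tensor remains null under every permutation of the tensor factors.
\end{lemma}

\begin{proof}
It suffices to move the last factor to a place $t<m$, since these permutations
generate $\Sym(m)$. Fix $v_1,\ldots,v_{m-1}\in R$ and put
$$A_i=a_{i1}v_1\cdots a_{i,t-1}v_{t-1},\qquad
B_i=v_ta_{it}\cdots v_{m-1}a_{i,m-1},$$
where $A_i$ is empty if $t=1$. We must show that $b=\sum_iA_ia_{im}B_i$ is
zero. For any $v\in R$ and any evaluation of $c$, identity \eqref{eq:exchange}
gives
$$bvc=\sum_iA_i\,a_{im}(B_iv)c=\sum_j\sum_iA_i\,x_jB_iv\,\psi_j(a_{im}).$$
On the right the factors $a_{i1},\ldots,a_{im}$ occur in their original order,
separated by elements of $R$ which do not depend on $i$. So the right side is
zero. The values of $c$ span a nonzero stable subspace, and \eqref{eq:prime}
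gives $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Let $L$ be a left ideal with zero right annihilator. We claim that a map
$x\mapsto\sum a_ixb_i$, with $a_i,b_i\in R$, which vanishes on $L$ vanishes on
$R$. Indeed, $\sum a_i\otimes lb_i$ is null for every $l\in L$. By Lemma
\ref{lem:null} we get $L\sum b_iva_i=0$ for all $v\in R$. So
$\sum b_i\otimes a_i$ is null, and hence so is $\sum a_i\otimes b_i$.

Start from a nonzero value of $c$ and apply the claim to $x_1,\ldots,x_n$ in
turn. We obtain a nonzero value, still denoted by $c$, for which all the $x_j$
lie in $L$. Expanding \eqref{eq:exchange}, we find finitely many $l_i\in L$ and
$a_i,b_i\in R$ such that
$$\sum_i l_i\,v\,a_i\,z\,b_i=zvc\quad\text{for all } v,z\in R.$$
As $R^2c\neq0$, the tensor $\sum l_i\otimes a_i\otimes b_i$ is not null. By
Lemma \ref{lem:null} there are $v_0,z_0\in R$ with
$$w=\sum_i b_i\,v_0\,a_i\,z_0\,l_i\neq0.$$
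Clearly $w\in L$. Let $r\in R$. The equality $z(rv)c=(zr)vc$ says that
$$\sum_i l_ir\otimes a_i\otimes b_i-\sum_i l_i\otimes a_i\otimes rb_i$$
is null. Interchanging the first and third factors gives $wr=rw$.
\end{proof}

\section{Proof of main theorem -- The matrix algebra}\label{sec:model}

Let $\cW$, $R$ and $R_g$ be as in Section \ref{sub:reduction}. We first find
$H$ and its cosets. Next we build a generalized matrix algebra from $R$ and
apply Theorem \ref{thm:center} to it. Its central elements then carry the
identities of $\cW^{\op}\otimes\cW$ over to $M_k(FH)$.

Call a stable subspace \emph{homogeneous} if it lies in some $R_g$. By Lemma
\ref{lem:acc} we can choose a nonzero homogeneous subspace $A\subseteq R_a$
with $\ann(A)$ maximal. Thus
\begin{equation}\label{eq:max}
B\text{ homogeneous and }BA\neq0\quad\Longrightarrow\quad\ann(BA)=\ann(A).
\end{equation}
Put
$$S=\{ga: g\in G,\ AR_gA\neq0\},\qquad H=\langle S\rangle.$$
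The set $S$ is nonempty, since $ARA\neq0$. It is also a semigroup. Indeed, if
$AR_gA$ and $AR_hA$ are nonzero, then
$R_hA\not\subseteq\ann(A)=\ann(AR_gA)$, and so
$0\neq AR_gAR_hA\subseteq AR_{gah}A$.

Let $u_1,\ldots,u_k$ be elements of distinct right cosets of $H$ such that
$X_i=AR_{u_i}\neq0$. As $X_iRA\neq0$, there is $v_i\in G$ such that
$Y_i=R_{v_i}A$ satisfies $X_iY_i\neq0$. Then $s_i=u_iv_ia\in S$. If
$X_iY_j\neq0$, then both $u_iv_ja$ and $u_jv_ja$ are in $S$, so $Hu_i=Hu_j$.
Hence
$$X_iY_j\neq0\iff i=j.$$
The subspaces $T_{ij}=Y_iRX_j$ therefore satisfy $T_{ij}T_{jm}\subseteq T_{im}$,
and $T_{ij}T_{lm}=0$ for $j\neq l$.

\begin{lemma}\label{lem:cosets}
We have $2k\leq d$. If $k$ is as large as possible, then every word of $\cL$
survives in the elementary grading on $M_k(FH)$ given by $u_1,\ldots,u_k$.
\end{lemma}

\begin{proof}
The product $T_{11}T_{12}T_{22}\cdots T_{k-1,k}T_{kk}$ is a product of nonzero
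stable subspaces separated by copies of $R$, so it is nonzero. In any other
order the product of these $2k-1$ factors is zero. By Observation
\ref{obs:stair}, $d\geq2k$.

If $k$ is maximal, then $D=\bigcup Hu_i$ contains every $u$ with $AR_u\neq0$.
Let $(g_1,\ldots,g_r)\in\cL$. By Proposition \ref{prop:reduction} there is $u$
with $AR_uR_{g_1}\cdots R_{g_r}\neq0$. Then $ug_1\cdots g_t\in D$ for
$0\leq t\leq r$. So \eqref{eq:survive} holds for the index $i$ with
$u\in Hu_i$.
\end{proof}

From now on $k$ is maximal. Put $X=\sum X_i$, $Y=\sum Y_i$ and
$$T=YRX=\sum_{i,j}T_{ij},\qquad N=\{t\in T: XtY=0\}.$$
Then $T$ is a stable subalgebra of $R$ and $N$ is a stable ideal of $T$. Bars
denote images in the PI-algebra $\bar T=T/N$.

\begin{lemma}\label{lem:matrix}
The algebra $\bar T$ is $\Gamma$-prime, and it is the direct sum of the nonzero
subspaces $\bar T_{ij}$. If $z=\sum z_{ij}$ is central in $\bar T$, then
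$z_{ij}=0$ for $i\neq j$.
\end{lemma}

\begin{proof}
We have $X_iT_{ij}Y_j=(X_iY_i)R(X_jY_j)\neq0$, so $\bar T_{ij}\neq0$. If $I,J$
are stable ideals of $T$ not contained in $N$, then
$X(ITJ)Y=(XIY)R(XJY)\neq0$. Thus $\bar T$ is $\Gamma$-prime.

Let $t=\sum t_{ij}\in N$ with $t_{ij}\in T_{ij}$. For $x\in X_l$ and
$y\in Y_m$, the element $xt_{ij}y$ is zero if $(l,m)\neq(i,j)$, and it equals
$xty=0$ otherwise. So $t_{ij}\in N$, and the sum is direct.

Finally let $z$ be central and $i\neq j$. For $t\in\bar T_{jm}$ the element
$zt=tz$ lies in the $j$th row, so its $(i,m)$ component $z_{ij}t$ vanishes.
Hence $z_{ij}\bar T=0$, and $z_{ij}=0$.
\end{proof}

Let $1\leq i,j\leq k$ and $h\in s_iS$. Write $h=s_iga$, where $AR_gA\neq0$. To
the matrix $he_{ij}$ we attach the stable subspace
$$B=Y_iR_gX_j\subseteq T_{ij}\cap R_\delta,\qquad
\delta=v_iagau_j=u_i^{-1}hu_j=\deg(he_{ij}).$$

\begin{lemma}\label{lem:central}
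The central elements $z$ of $\bar T$ with $z_{jj}\in\bar T_{ji}\bar B$ form a
nonzero stable subspace.
\end{lemma}

\begin{proof}
Stability is clear. Consider the left ideal
$$L=\bar T\bar B+\sum_{l}\sum_{m\neq j}\bar T_{lm}.$$
The $(j,j)$ component of each of its elements lies in $\bar T_{ji}\bar B$. By
Theorem \ref{thm:center}, it suffices to show that $L\bar t=0$ implies
$\bar t=0$.

For $m\neq j$ we have $X(YRX_m)tY=0$, so $X_mtY=0$ by \eqref{eq:prime}.
Similarly $X(YRX_i)BtY=0$ gives
$$0=X_iBtY=(X_iY_iR_gA)R_{u_j}tY.$$
By \eqref{eq:max}, $\ann(X_iY_i)=\ann(A)$, and therefore $X_iY_iR_gA\neq0$. By
\eqref{eq:max} again, the right annihilator of this last subspace is $\ann(A)$.
Hence $X_jtY=AR_{u_j}tY=0$. Thus $t\in N$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $f=\sum\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ be an identity of
$W^{\op}\otimes W$. Let $E_\nu=h_\nu e_{i_\nu j_\nu}$, where
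$h_\nu\in s_{i_\nu}S$ for $1\leq\nu\leq n$. Then $f(E_1,\ldots,E_n)=0$.
\end{proposition}

\begin{proof}
We show that the coefficient of a given basis element $he_{ij}$ is zero. Put
$\delta=\deg(he_{ij})$ and $\delta_\nu=\deg E_\nu$. Call $\sigma$
\emph{composable} if $j_{\sigma(\nu)}=i_{\sigma(\nu+1)}$ for all $\nu<n$. Since
the cosets $Hu_l$ are distinct, a basis element of $M_k(FH)$ is determined by
its degree and its column. So the coefficient is
$\sum_{\sigma\in\Sigma}\alpha_\sigma$, where
$$\Sigma=\{\sigma\text{ composable}:\
\delta_{\sigma(1)}\cdots\delta_{\sigma(n)}=\delta,\ j_{\sigma(n)}=j\}.$$

Let $B_\nu$ be the subspace attached to $E_\nu$, and let $Z_\nu$ be the
corresponding space of central elements from Lemma \ref{lem:central}. By
$\Gamma$-primeness and centrality, $Z_1\cdots Z_n\bar T_{jj}\neq0$. So we can
choose $z_\nu\in Z_\nu$ such that $z=z_1\cdots z_n$ has $z_{jj}\neq0$. Write
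$$(z_\nu)_{j_\nu j_\nu}=\sum_\kappa\bar b_{\nu\kappa}\bar c_{\nu\kappa},
\qquad b_{\nu\kappa}\in T_{j_\nu i_\nu},\quad c_{\nu\kappa}\in B_\nu.$$
Choose preimages $\tilde b_{\nu\kappa}\in\cW$ and
$\tilde c_{\nu\kappa}\in\cW_{\delta_\nu}$, and put
$$t_\nu=\sum_\kappa\tilde b_{\nu\kappa}\otimes\tilde c_{\nu\kappa}
\in\cW^{\op}\otimes\cW.$$
Let $\mu:\cW^{\op}\otimes\cW\to R$ be the linear map which sends $b\otimes c$
to the image of $bc_\delta$, where $c_\delta$ is the component of $c$ of degree
$\delta$.

If $\delta_{\sigma(1)}\cdots\delta_{\sigma(n)}\neq\delta$, then
$\mu(t_{\sigma(1)}\cdots t_{\sigma(n)})=0$. Otherwise
$$\mu(t_{\sigma(1)}\cdots t_{\sigma(n)})=\sum_{\kappa_1,\ldots,\kappa_n}
b_{\sigma(n)\kappa_n}\cdots b_{\sigma(1)\kappa_1}\,
c_{\sigma(1)\kappa_1}\cdots c_{\sigma(n)\kappa_n}\in T,$$
and this is zero unless $\sigma$ is composable. For composable $\sigma$ we
compute its image in $\bar T$ from the middle outwards. The sum over $\kappa_1$
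is the diagonal component of $z_{\sigma(1)}$ with index
$j_{\sigma(1)}=i_{\sigma(2)}$. By Lemma \ref{lem:matrix}, it acts on
$\bar c_{\sigma(2)\kappa_2}$ as the central element $z_{\sigma(1)}$, which we
move to the front. Continuing in this way we obtain $z_{ll}$, where
$l=j_{\sigma(n)}$.

Now apply $\mu$ to the equation $f(t_1,\ldots,t_n)=0$, reduce modulo $N$ and
take the $(j,j)$ component. The result is
$(\sum_{\sigma\in\Sigma}\alpha_\sigma)z_{jj}=0$, as required.
\end{proof}

It remains to pass from $S$ to $H$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) and the bound on $k$ are Lemma \ref{lem:cosets}. The semigroup $s_1S$
generates $H$, because $s=(s_1^2)^{-1}(s_1^2s)$ for $s\in S$. Its semigroup
algebra is PI by Proposition \ref{prop:transfer} and Theorem \ref{thm:regev}.
By Theorem \ref{thm:okninski}, $FH$ is PI, so the finitely generated subgroups
of $H$ are residually finite.

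Let $f$ be a multilinear identity of $W^{\op}\otimes W$, and let
$E_\nu=h_\nu e_{i_\nu j_\nu}$ with arbitrary $h_\nu\in H$. Choose a finitely
generated semigroup $S_0\subseteq S$ such that $H_0=\langle S_0\rangle$
contains all the $h_\nu$ and all the $s_i$. Choose a normal subgroup $H_1$ of
finite index in $H_0$ modulo which distinct elements of the form
$h_{\sigma(1)}\cdots h_{\sigma(n)}$ remain distinct.

A subsemigroup of a finite group is a subgroup, so $S_0$ maps onto $H_0/H_1$.
Hence each $h_\nu$ is congruent modulo $H_1$ to an element of $s_{i_\nu}S_0$.
By Proposition \ref{prop:transfer}, the image of $f(E_1,\ldots,E_n)$ in
$M_k(F[H_0/H_1])$ is zero. By the choice of $H_1$, $f(E_1,\ldots,E_n)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nondeg}]
Apply the main theorem to the set of all words. We claim that $D=G$, arguing as
in \cite[Lemma 3.3]{AD}. If $u\notin D$, define $g_1,\ldots,g_k$ by
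$g_1\cdots g_i=u_i^{-1}u$. This word violates \eqref{eq:survive}, which proves
the claim. So $FG$ is a free left $FH$-module of rank $k$, and right
multiplication embeds it in $M_k(FH)$. Theorem \ref{thm:regev} now gives
$c_n(FG)\leq c_n(W)^2\leq(d-1)^{4n}$, and this is less than $n!$ for
$n=3(d-1)^4$. The last statement follows from \cite{IP,Pa}, since the grading
on $FG$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Suppose that for every $r$ there is a counterexample
$(F^{(r)},G^{(r)},W^{(r)})$ in which all words of length $r$ survive. Let $F$
and $G$ be the ultraproducts of the fields and of the groups along a
nonprincipal ultrafilter. Inside the ultraproduct of the $W^{(r)}$, the
ultraproducts of homogeneous components span a nondegenerately $G$-graded
$F$-algebra with a multilinear identity of degree $d$. So $FG$ has a
multilinear identity of degree $n=3(d-1)^4$.

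This is a first order property of the pair $(F,G)$. It says that there are
scalars $\alpha_\sigma$, not all zero, such that for all $g_1,\ldots,g_n,h$ the
sum of the $\alpha_\sigma$ with $g_{\sigma(1)}\cdots g_{\sigma(n)}=h$ is zero.
By \L o\'s's theorem it holds for some $(F^{(r)},G^{(r)})$, a contradiction.
\end{proof}

\begin{remark}\label{rem:rings}
Let $W$ be a nondegenerately $G$-graded \emph{ring} with a multilinear identity
in which some coefficient is $1$. Then $FG$ is PI for some prime field $F$. To
see this, construct $\cW$ and $R$ over $\mathbb Z$. By $\Gamma$-primeness, $R$
is either torsion free or annihilated by a prime. So $R$ embeds in $R\otimes F$
for a prime field $F$, and Corollary \ref{cor:nondeg} applies to
$\cW\otimes F$.
\end{remark}

\section{Proof of the index bound}\label{sec:index}

Codimensions do not change when scalars are extended, so in estimating them we
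may take $F$ algebraically closed. All constants in this section, including the
implied ones, are independent of $p$.

\subsection{Finite groups}

For a finite group $G$, let $b(G)$ be the largest dimension of a simple
$FG$-module. This number does not increase when we pass to subgroups or
quotients, and it is multiplicative on direct products. Gluck \cite{Gl} proved
that for $p=0$ there is an abelian subgroup of index at most $b(G)^{O(1)}$. The
same then holds whenever $p\nmid|G|$. We need a modular version. For related
results on solvable groups see \cite{Mo}.

\begin{lemma}\label{lem:simple}
There is a constant $c$ such that $|T|\leq b(T)^c$ for every nonabelian finite
simple group $T$.
\end{lemma}

\begin{proof}
We may assume $p>0$, since characteristic zero gives the same degrees as a
large prime. As $b(T)\geq2$, we may ignore finitely many groups.

Let $T$ be of Lie type and rank $l$ over $\mathbb F_q$, so that
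$|T|\leq q^{O(l^2)}$. If $p\mid q$, the Steinberg module has dimension
$|T|_p\geq|T|^{1/3}$. Suppose $p\nmid q$. Then $b(T)\geq(q-1)/2$ by \cite{LS},
and this suffices for bounded $l$. For large $l$, the group $T$ has a section
$PSL_{3t}(q)$ with $t\geq l/10$. The block unitriangular matrices with three
blocks of size $t$ form a $p'$-subgroup of this section. It is a Heisenberg
group with an irreducible character of degree $q^{t^2}$, so
$b(T)\geq q^{t^2}$.

Let $T$ be the alternating group of degree $m$. We construct a partition
$\lambda$ with $m/4\leq|\lambda|\leq m$ whose hook lengths are prime to $p$ and
at most $3\sqrt m$. If $p>2\sqrt m$, take the square of side
$\lfloor\sqrt m\rfloor$. Otherwise put $u=\lfloor p/2\rfloor$ and $v=p-u$, so
that $2p^2/9\leq uv\leq m$. Let $\lambda$ have $v$ rows of each of the lengths
$u,2u,\ldots,su$, where $s$ is maximal with $|\lambda|=uvs(s+1)/2\leq m$. Then
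$|\lambda|\geq m/3$. Every hook length has the form $jp+i$ with $0\leq j<s$ and
$0<i<p$, and $sp\leq3\sqrt m$.

The character of $\lambda$ has $p$-defect zero, so it remains irreducible
modulo $p$. For large $m$ the hook formula gives
$$2b(T)\geq b(\Sym(m))\geq|\lambda|!/(3\sqrt m)^{|\lambda|}\geq m^{m/10}.
\qedhere$$
\end{proof}

The classification also gives $|\Out(T)|=O(\log|T|)$. Fix $M$ such that
$|\Out(T)|\leq|T|^{1/(2c)}$ whenever $|T|>M$.

\begin{lemma}\label{lem:factors}
For any finite group $G$, the product of the orders of the nonabelian
composition factors of order greater than $M$ is at most $b(G)^{2c}$.
\end{lemma}

\begin{proof}
We use induction, factoring out a minimal normal subgroup $N$. It suffices to
prove that $b(G)\geq|N|^{1/(2c)}b(G/N)$ when $N=T^t$ is nonabelian and $|T|>M$.

Induce a simple $T$-module of dimension $b(T)$ to $\Aut(T)$. The $t$th tensor
power $\Theta$ of the result is a module for $\Aut(T)\wr\Sym(t)=\Aut(N)$, and
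hence for $G$. Its restriction to $N$ is a direct sum of $|\Out(T)|^t$ simple
modules of dimension $b(T)^t$. Let $V$ be a simple $G/N$-module of dimension
$b(G/N)$, and let $V_1$ be a simple $G$-submodule of $\Theta\otimes V$. The
inclusion defines a nonzero, hence injective, $G$-map
$V^*\to\Hom_N(V_1,\Theta)$. Since $V_1$ is semisimple over $N$, we get
$$b(G/N)\leq|\Out(T)|^t\,\frac{\dim V_1}{b(T)^t}\leq|N|^{-1/(2c)}b(G).
\qedhere$$
\end{proof}

\begin{proposition}\label{prop:gluck}
There is a constant $K_0$ such that every finite group $G$ has a $p$-abelian
subgroup of index at most $b(G)^{K_0}$.
\end{proposition}

\begin{proof}
We may assume $p>0$ and $O_p(G)=1$. Put $b=b(G)$. Let $G_1$ be the solvable
radical of $G$, with Fitting subgroup $E$ and Sylow $p$-subgroup $P$. The group
$E$ is a $p'$-group which contains its centralizer in $G_1$. So $P$ acts
faithfully on $E$, and hence on the dual group of $E/\Phi(E)$. A $p$-group $P$
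acting faithfully on a $p'$-group has an orbit of size at least $|P|^{1/2}$
\cite{Is}. Clifford's theorem therefore gives $|P|\leq b^2$. Applying Gluck's
theorem to a Hall $p'$-subgroup, we find an abelian subgroup of index at most
$b^{O(1)}$ in $G_1$.

It remains to bound $|G/G_1|$, so assume $G_1=1$. Let
$T_1\times\cdots\times T_n$ be the socle of $G$, with the $T_i$ simple. Then
$2^n\leq\prod b(T_i)\leq b$. The kernel of the action of $G$ on
$\{T_1,\ldots,T_n\}$ embeds in $\prod\Aut(T_i)$, so its order is at most
$b^{O(1)}$ by Lemma \ref{lem:simple}.

Consider the composition factors of the image $J\leq\Sym(n)$. The nonabelian
ones of order greater than $M$ contribute at most $b^{2c}$ to $|J|$, by Lemma
\ref{lem:factors}. The other nonabelian ones contribute at most $M^n$, since
their orders are even and $2^n\nmid n!$. The abelian ones contribute at most
the order of some solvable subgroup of $J$. (This follows by induction along a
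chief series, because a minimal supplement to a normal subgroup meets it in a
nilpotent group.) A solvable subgroup of $\Sym(n)$ has order at most $24^{n/3}$
\cite{Di}. As $2^n\leq b$, we conclude that $|J|\leq b^{O(1)}$.
\end{proof}

\subsection{Infinite groups}

For a map $\phi:\{1,\ldots,n\}\to\{1,\ldots,k\}$ put
$$w_\phi=\xi_1y_1\xi_2\cdots y_{k-1}\xi_k,$$
where $\xi_j$ is the product, in increasing order, of the variables $x_i$ with
$\phi(i)=j$. If for every $n$ these $k^n$ monomials are linearly independent
modulo $\Id(A)$, then $\exp(A)\geq k$. For example, the substitution
$y_j=e_{j,j+1}$, $x_i=e_{\phi(i)\phi(i)}$ kills all of them except $w_\phi$.
Hence
\begin{equation}\label{eq:expmatrix}
\exp(M_k(F))\geq k.
\end{equation}

\begin{proposition}\label{prop:infinite}
If $FG$ is PI, then $G$ has a $p$-abelian subgroup of index at most
$\exp(FG)^{K_0+1}$.
\end{proposition}

\begin{proof}
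The group $G$ has a normal $p$-abelian subgroup $A$ of finite index. Factoring
out $A'$, we may assume that $A$ is abelian. Let $\Delta\supseteq A$ be the
subgroup of elements with finitely many conjugates, and let $t_1=1,\ldots,t_k$
be a transversal for $\Delta$ in $G$.

We claim that $k\leq\exp(FG)$. Under the substitution $y_j=t_j^{-1}t_{j+1}$,
$x_i=a_i\in A$, the value of $w_\phi$ is
$(\prod_it_{\phi(i)}a_it_{\phi(i)}^{-1})t_k$. Choose the $a_i$ one after
another so that these values remain pairwise distinct. At each step we must
avoid finitely many cosets of the subgroups $C_A(t_l^{-1}t_j)$, $j\neq l$.
These subgroups have infinite index in $A$, so the choice is possible by
B.~H.~Neumann's covering lemma. Distinct group elements are linearly
independent, and the claim follows.

The group $\Delta$ is generated by $A$ and finitely many elements whose
centralizers have finite index. So its center $Z$ has finite index. Write
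$\Delta=\Delta_0Z$ with $\Delta_0$ finitely generated. Then $\Delta_0$ is
residually finite, and $\Delta_0'$ is finite by Schur's theorem. Choose a
normal subgroup $N$ of finite index in $\Delta_0$ with $N\cap\Delta_0'=1$. By
\eqref{eq:expmatrix}, $b(\Delta_0/N)\leq\exp(FG)$. So $\Delta_0/N$ has a
$p$-abelian subgroup $U/N$ of index at most $\exp(FG)^{K_0}$. Since
$(UZ)'=U'\cong(U/N)'$, the subgroup $UZ$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $H$ and $k$ from the main theorem. By Theorem \ref{thm:regev},
$\exp(M_k(FH))\leq\exp(W)^2$. So both $k$ and $\exp(FH)$ are at most
$\exp(W)^2$. Let $U\leq H$ be given by Proposition \ref{prop:infinite}. Then
$D$ is a union of
$$l=k[H:U]\leq\exp(W)^{2K_0+4}$$
cosets of $U$. By \eqref{eq:survive}, every word which survives in $M_k(FH)$
survives in the corresponding elementary grading on $M_l(FU)$. In the
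nondegenerate case we take all words. Then $D=G$ and $l=[G:U]$.
\end{proof}

\section{Some examples}\label{sec:examples}

Our first example proves Theorem \ref{thm:counter}. It uses a cocycle which
lowers the PI degree on a subgroup of index $2$ but does not extend to the
whole group.

\begin{example}
Let $F$ be algebraically closed of characteristic zero. Put
$$V=\mathbb F_3^2,\qquad
\rho=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $L=V\rtimes\langle\rho\rangle$, $H=L^n$ and $G=H\rtimes\langle\tau\rangle$,
where $\tau$ acts on all the factors simultaneously.

Let $\zeta$ be a primitive cube root of unity. Since $\det\rho=1$, the formula
$$\alpha((v,q),(v',q'))=\zeta^{\det(v,qv')}$$
defines a cocycle on $L$, and $F^\alpha V\cong M_3(F)$. The basis element
corresponding to $\rho$ normalizes $F^\alpha V$. After multiplication by a unit
of $F^\alpha V$ it centralizes $F^\alpha V$. Hence $F^\alpha L\cong M_3(C)$
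with $C$ commutative. Let
$$W=M_2\bigl((F^\alpha L)^{\otimes n}\bigr)\cong M_{2\cdot3^n}(C^{\otimes n}).$$
Grade $W$ by the elementary rule, with coset representatives $1,\tau$ of $H$.
Every component contains an invertible monomial matrix, so the grading is
nondegenerate. By the Amitsur--Levitzki theorem, $W$ has PI degree
$4\cdot3^n$.

Now let $\beta$ be any cocycle on $G$. The alternating bicharacter
$\beta(v,v')/\beta(v',v)$ on $V^n$ is $G$-invariant, and its values are cube
roots of unity. Distinct factors of $V^n$ are orthogonal, because $\rho^2=-1$
can be applied to one factor alone. The bicharacter is also trivial on each
factor, because $\det\tau=-1$. Thus $F^\beta V^n$ is commutative, and the dual
group of $V^n$ permutes its $9^n$ characters simply transitively.

The $2$-group $\langle\rho\rangle^n$ acts on these characters by conjugation.
Their number is odd, so it fixes one of them. The action is therefore
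isomorphic to the action on the dual group of $V^n$, which has an orbit of size
$4^n$. So $F^\beta G$ has a simple module of dimension at least $4^n$, and its
PI degree is at least $2\cdot4^n$. For $n=3$ the algebra $W$ has PI degree
$108$, while every $F^\beta G$ has PI degree at least $128$.
\end{example}

Next we show that the characteristic really affects the answer.

\begin{example}
Let $G$ be an infinite extraspecial $q$-group, $q$ prime. Every subgroup of
finite index has commutator subgroup of order $q$. By Corollary
\ref{cor:nondeg}, $G$ grades a PI-algebra over $F$ nondegenerately if and only
if $p=q$. By Remark \ref{rem:rings}, the direct product of two such groups, for
different primes, grades no PI ring nondegenerately.

Also, the order of $U'$ in Theorem \ref{thm:index} cannot be bounded in terms
of the exponent. Let $P$ be a finite $p$-group. Then $FP=F\oplus J$ with
$J^t=0$ for some $t$. A multilinear polynomial is an identity of $FP$ if it
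becomes zero whenever all but fewer than $t$ of its variables are set equal to
$1$. So $c_n(FP)\leq\sum_{j<t}n^j$ and $\exp(FP)=1$, which forces $U=P$.
\end{example}

Finally, recurrence cannot be omitted from the main theorem.

\begin{example}\label{ex:nonrec}
The algebra $W=F\langle x,y\rangle/(yx)$ satisfies $[x_1,x_2][x_3,x_4]=0$.
Grade it by the free group on $a,b$, with $\deg x=a$ and $\deg y=b$. All words
$(a,\ldots,a,b,\ldots,b)$ survive. Suppose they all survive in an elementary
grading on $M_k(FH)$. By \eqref{eq:survive} and the pigeonhole principle, $H$
contains conjugates of nontrivial powers of both $a$ and $b$. So $H$ is a
nonabelian free group, and $FH$ is not PI.
\end{example}

\end{document}
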